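\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\title[Shadowing for singular flows]{Shadowing for singular flows: mixing
without entropy, rigidity of standard shadowing and the classification on
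surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the oriented and standard shadowing properties for flows have
opposite consequences for recurrence. Every closed connected manifold of
dimension at least three carries a topologically mixing $C^\infty$ flow with
oriented shadowing whose only invariant probability measure sits at its only
singularity. Such a flow has zero entropy, and no flow with the same orbits
has standard shadowing. By contrast, a flow with standard shadowing has zero
entropy if and only if each chain-recurrent class is a singularity, a
periodic orbit or a solenoid. It follows that a closed orientable
irreducible $3$-manifold carries a non-singular zero-entropy flow with
shadowing exactly when it is a graph manifold. Finally, for surface flows
with finitely many singularities we prove that the two properties coincide,
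and we characterize them by the phase portrait. These results answer three
of the four questions posed by Jain, Oprocha and Rego.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property when its approximate
trajectories stay close to true ones for all time. For maps, this property
converts recurrence into symbolic dynamics. A transitive map with shadowing
has positive entropy unless it is equicontinuous, and its minimal points are
dense \cite{Moo,LO}. Much of the topological theory of shadowing rests on
statements of this kind.

For flows, the tracing orbit has to be reparametrized. Let $\Rep$ be the set
of increasing homeomorphisms of $\R$ fixing $0$, and let $\Rep(\eps)$ consist
of those whose difference quotients lie in $[1-\eps,1+\eps]$. \emph{Oriented}
shadowing allows all of $\Rep$, and \emph{standard} shadowing allows only
$\Rep(\eps)$. Komuro \cite{Ko} proved that the two properties agree for flows
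without singularities and asked whether they always do. Tikhomirov \cite{Ti}
found a counterexample in dimension four. Murakami proved the equivalence
when there are finitely many singularities, each Lyapunov stable in one
direction of time \cite{Mu2}, and for surface flows whose nonwandering set
consists of finitely many critical orbits \cite{Mu1}. Recently, Jain, Oprocha
and Rego \cite{JOR} constructed smooth counterexamples on surfaces, with
infinitely many singularities.

In the examples of \cite{Ti,JOR} recurrence is trivial, and standard
shadowing fails along wandering orbits. They leave open the possibility that
the two properties say the same thing about recurrent dynamics. This is the
subject of \cite[Question~3]{JOR}, which asks whether oriented shadowing
suffices for the entropy criterion proved there. Our first result shows that
a single singularity destroys the link between oriented shadowing and
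entropy.

\begin{mainthm}\label{thm:flexible}
Let $M$ be a closed connected smooth manifold of dimension at least three,
and let $\sigma\in M$. There is a $C^\infty$ vector field $Z$ on $M$ whose
flow $\phi$ has the following properties.
\begin{enumerate}
\item The flow has the oriented shadowing property.
\item It is topologically mixing, and the orbits homoclinic to $\sigma$ are
dense.
\item Its only invariant probability measure is the Dirac mass at $\sigma$.
In particular, $\sigma$ is the only singularity, there are no periodic
orbits, and the topological entropy is zero.
\item No continuous flow orbit equivalent to $\phi$ has the standard
shadowing property.
\end{enumerate}
Moreover, if $Z_0$ is any $C^\infty$ vector field and $U\ni\sigma$ is a
connected open set meeting every orbit of $Z_0$, then $Z$ can be chosen equal
to $Z_0$ outside $U$.
\end{mainthm}

For instance, a minimal linear flow on $\mathbb T^3$ acquires all these
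properties after a modification inside an arbitrarily small ball. In the
terminology of \cite{JOR}, a chain-transitive set is \emph{almost
heteroclinic} if each of its non-dense regular orbits is a heteroclinic
connection. The homoclinic orbits in (2) show that $M$ is not such a set, so
the answer to \cite[Question~3]{JOR} is negative.

The singularity in Theorem~\ref{thm:flexible} joins its homoclinic loops in
every possible order: each concatenation of loops is approximated by a single
loop. Repeating this at smaller and smaller scales traces infinite
concatenations, by orbits that must pass arbitrarily close to $\sigma$.
Slowing the flow near $\sigma$, as in the examples of Ohno \cite{Oh} and Sun,
Young and Zhou \cite{SYZ}, then removes all other invariant measures.

Standard shadowing behaves in the opposite way. It is proved in \cite{JOR}
that, at zero entropy, a non-trivial chain-recurrent class is an irreducible
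almost heteroclinic set, and that it is minimal if it has no singularity. We
obtain the exact list. By a \emph{solenoid} we mean a compact invariant set
on which the flow is conjugate to the suspension of an infinite odometer
under a continuous positive roof function.

\begin{mainthm}\label{thm:rigid}
Let $\phi$ be a continuous flow with zero topological entropy on a compact
metric space. Every chain-transitive set with the standard shadowing property
is a singularity, a periodic orbit or a solenoid. Consequently, a flow with
standard shadowing has zero entropy if and only if each of its
chain-recurrent classes is of one of these three types.
\end{mainthm}

Thus the singular classes allowed by \cite{JOR} never occur at zero entropy.
Without the entropy assumption, every chain-transitive flow occurs as a class
of a flow with standard shadowing (Proposition~\ref{prop:realize}). Together
these two facts answer \cite[Question~4]{JOR}.

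Theorem~\ref{thm:rigid} is restrictive enough to detect the topology of the
phase space. Wilson's construction \cite{Wi} gives non-singular flows of zero
entropy on every closed $3$-manifold, whereas Morgan \cite{Mo} showed that a
closed orientable irreducible $3$-manifold has a non-singular Morse--Smale
flow only if it is a graph manifold. We show that shadowing and zero entropy
already force Morgan's conclusion, without any differentiability.

\begin{mainthm}\label{thm:graph}
A closed orientable irreducible $3$-manifold carries a continuous flow
without singularities, with the shadowing property and with zero topological
entropy if and only if it is a graph manifold.
\end{mainthm}

In particular, on a closed orientable hyperbolic $3$-manifold every
non-singular flow with shadowing has positive entropy.

Our last result concerns surfaces, where Theorem~\ref{thm:flexible} has no
analogue. We need the following terms. A regular orbit is \emph{incoming} for
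a singularity $\sigma$ if its $\omega$-limit set is $\{\sigma\}$, and
\emph{outgoing} if its $\alpha$-limit set is $\{\sigma\}$.

\begin{definition}
A singularity $\sigma$ of a surface flow is a \emph{simple saddle} if it has
one or two incoming orbits, one or two outgoing orbits, and a neighborhood
such that every semi-orbit contained in it converges to $\sigma$.
\end{definition}

These are the saddles with two or four hyperbolic sectors that appear in
\cite{Mu1}. A \emph{quasi-attractor} is an intersection of attractors, and a
\emph{quasi-repeller} is a quasi-attractor for the reversed flow.

\begin{mainthm}\label{thm:surface}
For a continuous flow with finitely many singularities on a closed surface,
orientable or not, the following are equivalent.
\begin{enumerate}
\item The flow has the oriented shadowing property.
\item The flow has the standard shadowing property.
\item Every chain-recurrent class is a single critical orbit, which is a
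quasi-attractor, a quasi-repeller or a simple saddle, and no regular orbit
joins a simple saddle to a simple saddle, possibly the same one.
\end{enumerate}
\end{mainthm}

This answers \cite[Question~1]{JOR} affirmatively and removes the restriction
on the nonwandering set in \cite{Mu1}. The examples of \cite{JOR} show that
the finiteness assumption is needed, and Theorem~\ref{thm:flexible} shows
that the equivalence fails on every manifold of higher dimension. We do not
address \cite[Question~2]{JOR}, which concerns density.

Section~\ref{sec:prelim} collects definitions and known results.
Theorem~\ref{thm:flexible} is proved in Section~\ref{sec:construction},
Theorems~\ref{thm:rigid} and~\ref{thm:graph} in Section~\ref{sec:entropy},
and Theorem~\ref{thm:surface} in Section~\ref{sec:surfaces}.

\section{Preliminaries}\label{sec:prelim}

Let $\phi$ be a continuous flow on a compact metric space $(X,d)$. We write
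$B(K,r)$ for the open $r$-neighborhood of a point or set $K$. A
\emph{critical orbit} is a singularity or a periodic orbit.

We regard pseudo-orbits as paths. A \emph{$\delta$-pseudo-orbit} is a
right-continuous map $\xi$ from an interval to $X$ that follows the flow
except for jumps of size at most $\delta$, at times at least $1$ apart. If
the interval is $[0,L]$ or $[0,\infty)$, we require $L\ge1$ and that there be
no jump before time $1$, so that such paths can be concatenated. Up to a
translation of time, these are the interpolated $\delta$-$1$-pseudo-orbits of
\cite{Ko,JOR}. By uniform continuity, for all $T,\eta>0$ there is $\delta>0$
such that every $\delta$-pseudo-orbit satisfies
\begin{equation}\label{eq:finite}
d\bigl(\xi(t+s),\phi_s(\xi(t))\bigr)\le\eta\qquad\text{whenever }|s|\le T.
\end{equation}

A point $z$ \emph{$\eps$-traces} $\xi$ if
$d(\xi(t),\phi_{h(t)}(z))\le\eps$ for all $t$ and some $h\in\Rep$. It
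\emph{strongly} $\eps$-traces $\xi$ if one can take $h\in\Rep(\eps)$. The
existence of a tracing point is unaffected by translating time.

\begin{definition}
A compact invariant set $\Lambda$ has the \emph{oriented} (respectively
\emph{standard}) \emph{shadowing property} if for every $\eps>0$ there is
$\delta>0$ such that every $\delta$-pseudo-orbit $\xi\colon\R\to\Lambda$ is
$\eps$-traced (respectively strongly $\eps$-traced) by a point of $X$. For
$\Lambda=X$ we say that the flow has the property.
\end{definition}

The local shadowing properties of \cite{JOR} imply these. We use the
following local form of Komuro's theorem.

\begin{theorem}[{\cite[Corollary~4.5]{JOR}}]\label{thm:local}
If $\phi$ has the oriented shadowing property, then every compact invariant
set without singularities has the standard shadowing property.
\end{theorem}

A compact invariant set $\Lambda$ is \emph{chain-transitive} if, for every
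$\delta>0$, any point of $\Lambda$ is joined to any other by a
$\delta$-pseudo-orbit in $\Lambda$. A \emph{closed $\delta$-chain at $p$} is
a $\delta$-pseudo-orbit $\gamma\colon[0,L]\to\Lambda$ with
$\gamma(0)=\gamma(L)=p$. We recall some facts from Conley's theory \cite{Co}.
Limit sets are chain-transitive. The chain-recurrent classes are
chain-transitive, and they are the connected components of the
chain-recurrent set $CR(\phi)$. There is a continuous \emph{complete Lyapunov
function}: it decreases strictly along orbits outside $CR(\phi)$, is constant
on each class, separates the classes, and maps $CR(\phi)$ to a nowhere dense
set. Finally, a compact invariant set $K$ is a quasi-attractor if and only if
for every $\eps>0$ there is $\delta>0$ such that $\delta$-pseudo-orbits
starting in $B(K,\delta)$ stay in $B(K,\eps)$ at all later times.

Zero entropy will be used in the following form. Given $\eps,C>0$ and a large
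integer $n$, any list of $2^n$ points has two entries whose orbits remain
$\eps$-close throughout the time interval $[0,Cn]$.

Every regular point $p$ lies in a \emph{local section}, that is, a set $S$
such that, for some $\tau_0>0$, the map $(x,t)\mapsto\phi_t(x)$ sends
$S\times(-\tau_0,\tau_0)$ homeomorphically onto an open set \cite{Wh33}. On
manifolds of dimension two and three, local sections can be taken to be arcs
and discs, respectively \cite{Ha,Wh38}.

A point $p$ is \emph{regularly recurrent} for a map $f$ if for every
neighborhood $O$ of $p$ there is $n\ge1$ with $f^{kn}(p)\in O$ for all
$k\ge0$. An infinite minimal system whose points are all regularly recurrent
is an odometer \cite{BK}. A solenoid is an inverse limit of circles, and its
first \v Cech cohomology group is a non-cyclic subgroup of $\mathbb Q$.

\section{Standard vs Oriented Shadowing in Higher Dimensions}
\label{sec:construction}

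This section proves Theorem~\ref{thm:flexible}. Fix a Riemannian metric on
$M$ and put $V=M\setminus\{\sigma\}$. The argument has three steps.

\begin{enumerate}
\item \textbf{Construction of the orbits.} We build a vector field $Y$ on $V$
with no compact invariant set and with a large family of orbits homoclinic to
$\sigma$. The inductive step joins orbit arcs by disjoint curves near
$\sigma$, which is where the dimension is used.
\item \textbf{Choice of the speed.} We multiply $Y$ by a positive function so
that it extends smoothly to $M$ and becomes mixing and uniquely ergodic.
\item \textbf{Tracing.} A pseudo-orbit is close to a concatenation of loops.
We merge these loops three at a time, with summable errors, and obtain a true
orbit in the limit.
\end{enumerate}

Call a vector field \emph{non-trapping} on a compact set $C$ if no full
orbit, and hence no semi-orbit, is contained in $C$. The first part of the
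next lemma is classical (compare \cite{Su}), and the second is the usual
device of pushing critical points to infinity.

\begin{lemma}\label{lem:extend}
Let $Y$ be a $C^\infty$ vector field defined near a compact set $C\subset V$
and non-trapping on $C$.
\begin{enumerate}
\item There is $f\in C_c^\infty(V)$ with $Yf>0$ on $C$. In particular, orbit
arcs contained in $C$ have bounded duration.
\item If $M\setminus C$ is connected, there is a $C^\infty$ vector field on
$V$ that equals $Y$ near $C$ and is non-trapping on every compact subset of
$V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $x\in C$ lies on an embedded orbit arc with both ends outside $C$. Take
a flow box around this arc, with coordinates $(u,t)$, whose two ends miss
$C$. Let $f_x=\beta(u)\lambda(t)$, where $\beta\ge0$ is a bump function and
$\lambda$ has compact support and derivative $1$ except very near the ends.
Then $Yf_x\ge0$ on $C$ and $Yf_x(x)>0$. A finite sum of these functions
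proves (1).

For (2), perturb $f$ to a Morse function on $M$, keeping $Yf>0$ on $C$. Its
critical points lie in the connected open set $M\setminus C$. Let
$B\subset M\setminus C$ be a small closed coordinate ball centered at
$\sigma$. After composing $f$ with a diffeomorphism supported in
$M\setminus C$, we may assume that all critical points lie in $B$. There is a
diffeomorphism $\psi\colon V\to M\setminus B$ equal to the identity near $C$,
and $f\circ\psi$ has no critical points. Patch $Y$ with the gradient of
$f\circ\psi$ by a cut-off function supported close to $C$. The function
$f\circ\psi$ has positive derivative along the resulting field.
\end{proof}

For continuous paths $\alpha,\beta$ defined on compact intervals, put
\[
\Delta(\alpha,\beta)=\inf_h\,\sup_t\, d\bigl(\alpha(t),\beta(h(t))\bigr),
\]
where $h$ ranges over the increasing homeomorphisms between their domains. We
regard an orbit that tends to $\sigma$ at both ends as a loop based at
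$\sigma$, and write $\alpha\beta$ for the concatenation of two loops.
Inserting constant pieces in a path does not affect $\Delta$.

Fix concentric closed coordinate balls $U\supset D_1\supset D_2\supset\cdots$
around $\sigma$, with $D_{k+1}\subset\Int D_k$ and $\eps_k=\diam D_k\to0$.
Put $K_k=M\setminus\Int D_k$. A \emph{crossing} of $K_k$ is a non-degenerate
orbit arc that is maximal among those contained in $K_k$.

\begin{proposition}\label{prop:orbits}
There are a $C^\infty$ vector field $Y$ on $V$, equal to $Z_0$ outside $U$
and non-trapping on every compact subset of $V$, and a family $\cH$ of its
orbits, each tending to $\sigma$ at both ends, such that:
\begin{itemize}
\item[(H1)] for every crossing $\alpha$ of $K_k$ there is $\gamma\in\cH$ with
$\Delta(\alpha,\gamma)\le3\eps_k$;
\item[(H2)] for all $\alpha,\beta\in\cH$ and $\eta>0$ there is $\gamma\in\cH$
with $\Delta(\alpha\beta,\gamma)<\eta$.
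\end{itemize}
\end{proposition}

\begin{proof}
We construct vector fields $Y_k$ on $V$, non-trapping on compact sets, and
finite families $\cA_k$ of pairwise disjoint compact orbit arcs of $Y_k$ with
endpoints in $\Int D_k$. Let $Y_1$ be given by Lemma~\ref{lem:extend}(2) for
$Z_0$ and $C=M\setminus U$, and let $\cA_1=\emptyset$. If no $Z_0$ is
prescribed, take $U=M$.

Suppose that $Y_k$ and $\cA_k$ are given. We select two kinds of new orbit
arcs of $Y_k$, all with endpoints in $\Int D_k$.
\begin{itemize}
\item[(i)] The crossings of $K_k$ have bounded duration, so finitely many of
them form an $\eps_k$-dense subset for $\Delta$. By maximality, each extends
slightly to an arc with endpoints in $\Int D_k$. For each of these finitely
many crossings, select such an arc within $\Delta$-distance $\eps_k$ of it.
\item[(ii)] For each ordered pair $\alpha,\beta\in\cA_k$, possibly equal,
select arcs $\alpha',\beta'$ within $\Delta$-distance $\eps_k$ of
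$\alpha,\beta$.
\end{itemize}
Moving the initial points slightly, we arrange that the selected arcs and the
members of $\cA_k$ are pairwise disjoint.

For each pair in (ii), join the end of $\alpha'$ to the beginning of $\beta'$
by a curve in $\Int D_k\setminus\{\sigma\}$. Then prolong these joined arcs,
the arcs in (i) and the members of $\cA_k$ at both ends, within
$\Int D_k\setminus\{\sigma\}$, until they end in $\Int D_{k+1}$. As
$\dim M\ge3$, general position makes the resulting arcs smooth, embedded and
pairwise disjoint. They form $\cA_{k+1}$.

The added curves are disjoint from $K_k$. A partition of unity therefore
gives a vector field near the compact set
\[
C=K_k\cup\bigcup_{\gamma\in\cA_{k+1}}\gamma
\]
that equals $Y_k$ near $K_k$ and has the members of $\cA_{k+1}$ as orbit
arcs. It is non-trapping on $C$. Indeed, an orbit that meets one of the arcs
leaves $C$ through the end of that arc, and no orbit stays in $K_k$. The set
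$M\setminus C$ is an open ball minus finitely many smooth arcs, so it is
connected. Lemma~\ref{lem:extend}(2) now gives $Y_{k+1}$.

Let $Y$ be the vector field equal to $Y_k$ near $K_k$ for every $k$. It is
non-trapping on compact sets. The successive prolongations of an arc
$\alpha\in\cA_k$ form an orbit of $Y$ that tends to $\sigma$ at both ends,
and the part of this orbit outside $\alpha$ lies in $D_k$. Let $\cH$ be the
family of all these orbits. Then (i) gives (H1). Any two members of $\cH$ are
represented in $\cA_k$ for all large $k$, and (ii) gives a member of $\cH$
within $3\eps_k$ of their concatenation. This is (H2).
\end{proof}

\begin{proposition}\label{prop:speed}
There is a $C^\infty$ function $\rho\colon V\to(0,1]$, equal to $1$ on $K_1$,
such that $Z=\rho Y$ extends by $Z(\sigma)=0$ to a $C^\infty$ vector field on
$M$ whose flow satisfies (2) and (3) of Theorem~\ref{thm:flexible}.
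\end{proposition}

\begin{proof}
Every point of $V$ lies on a crossing of $K_k$ for all large $k$. By (H1),
the union of the orbits in $\cH$ is dense. By (H2), any two non-empty open
sets are joined by an orbit arc passing arbitrarily close to $\sigma$.

Take a countable basis of non-empty open sets with compact closure in $V$.
List the ordered pairs of its members as $(O_j,O_j')$, each pair occurring
infinitely often, and let $j^+$ be the next index after $j$ with the same
pair. Choose an orbit arc $\Gamma_j$ from $O_j$ to $O_j'$ that meets
$\Int D_j$. Surround it by a connected flow box $P_j$ with bottom in $O_j$
and top in $O_j'$. Choose a bump function $\beta_j\colon V\to[0,1]$, equal to
$1$ on some open set, whose support is a compact subset of $P_j\cap\Int D_j$
disjoint from $\Gamma_{i^+}$ for all $i\le j$. For a sequence $b=(b_j)$ in
$(0,1]$, the product
\[
\theta_b=\prod_j\bigl(1-(1-b_j)\beta_j\bigr)
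\]
is locally finite on $V$. On compact sets its derivatives are bounded
independently of $b$.

By Lemma~\ref{lem:extend}(1), choose $f_k\in C_c^\infty(V)$ with $Yf_k\ge1$
on $K_k$, and put $C_k=\sup|Yf_k|$. Take a locally finite partition of unity
$(\chi_m)_{m\ge0}$ on $V$ with compact supports, such that $\chi_0=1$ on
$K_1$ and $\chi_0=0$ on $D_2$. Put $\rho_0=\chi_0+\sum_{m\ge1}a_m\chi_m$,
with $a_m\in(0,1]$ so small that
\[
\|a_m\chi_m\theta_bY\|_{C^m}\le2^{-m}\ \text{ for all }b,
\qquad
\rho_0\le\frac1{kC_k}\ \text{ on }D_k\ \text{ for all }k\ge2.
\]
For every $b$, with $\rho=\theta_b\rho_0$, the field $Z=\rho Y$ extends
smoothly by zero.

Let $\mu$ be an invariant probability measure for $Z$. Since
$\int Zf_k\,d\mu=0$,
\[
\int_{K_k}\rho\,d\mu\le\int_{K_k}\rho\,Yf_k\,d\mu
=-\int_{V\setminus K_k}\rho\,Yf_k\,d\mu\le\frac1k .
\]
Hence $\mu(V)=0$. With the variational principle, this proves (3).

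It remains to choose $b$. Let $T_j$ be the time the flow of $Z$ takes to run
through $\Gamma_j$. By the choice of the supports, $T_{j^+}$ depends only on
$b_1,\dots,b_{j-1}$. Given these, take $b_j$ so small that some orbit needs
more than time $T_{j^+}$ to traverse $P_j$. Later choices can only increase
that time. The traversal times of $P_j$ form an interval, so
\[
\phi_t(O_j)\cap O_j'\ne\emptyset\qquad\text{whenever }T_j\le t\le T_{j^+}.
\]
Along the indices of a fixed pair we have $T_j\to\infty$, because $\Gamma_j$
goes from a fixed compact subset of $V$ to $D_j$. These intervals therefore
cover a half-line, and the flow is mixing.
\end{proof}

Let $\phi$ be the flow of $Z$. Its regular orbits are the orbits of $Y$. The
next lemma passes from finite to infinite concatenations.

\begin{lemma}\label{lem:infinite}
Let $\eta>0$, and let $(I_i)$ be a locally finite family of disjoint compact
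intervals. Let $c_0\colon\R\to M$ be a path that equals $\sigma$ outside
these intervals and, on each $I_i$, parametrizes a loop of $\cH$ that leaves
$B(\sigma,4\eta)$. Then there are $z\in M$ and $h\in\Rep$ with
$d(c_0(t),\phi_{h(t)}(z))\le2\eta$ for all $t$.
\end{lemma}

\begin{proof}
If the family is empty, take $z=\sigma$. Otherwise index it in increasing
order by an interval of integers containing $0$. Let $I_i^j$ be the convex
hull of the intervals $I_m$ with $|m-3^ji|<3^j/2$, when there are any. The
interiors of the intervals $I_0^j$ increase to an open interval $J$. Choose
increasing compact intervals $J_j\subset\Int I_0^j$ with union $J$, and fix
$t_0\in J_0$.

We construct paths $c_j$ that parametrize a loop of $\cH$ on each $I_i^j$ and
equal $\sigma$ elsewhere. On $I_i^{j+1}$, the path $c_j$ is a concatenation
of at most three loops and of constant paths. By (H2), it can be replaced
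there by a parametrization of a single loop, with uniform error at most any
prescribed $\eta_j>0$. This defines $c_{j+1}$. We choose the errors
recursively so that
\[
\sum_{m\ge j}\eta_m<\min\bigl\{\eta,\ d(\sigma,c_j(J_j))\bigr\}
\qquad\text{for every }j.
\]
Then $c_j$ converges uniformly to a path $c$ within $\eta$ of $c_0$, and
$c=\sigma$ outside $J$. For each $j$, the sets $c_m(J_j)$, $m\ge j$, lie in
one compact subset of $V$.

Put $z=c(t_0)$. On $J_j$ we have $c_m(t)=\phi_{g_m(t)}(c_m(t_0))$ with $g_m$
increasing and $g_m(t_0)=0$. By Lemma~\ref{lem:extend}(1), the functions
$g_m$ are uniformly bounded on $J_j$. The orbit of $z$ is injective, so they
converge pointwise to a non-decreasing function $g\colon J\to\R$ with
$c(t)=\phi_{g(t)}(z)$. Injectivity and local boundedness also show that $g$
is continuous.

The function $g$ is onto. Otherwise $c$ would converge to a regular point at
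one end of $J$. At a finite end, however, $c$ tends to $\sigma$. Towards an
infinite end there are infinitely many intervals $I_i$, and on each of them
$c$ visits both $B(\sigma,\eta)$ and the complement of $B(\sigma,3\eta)$.

If $J$ has a finite upper end, then $\phi_s(z)\to\sigma$ as $s\to\infty$.
Choose $b\in J$ with $\phi_s(z)\in B(\sigma,\eta/4)$ for $s\ge g(b)$, and
redefine $g(t)=g(b)+t-b$ for all $t\ge b$. Treat a finite lower end in the
same way. Now $g$ is a continuous non-decreasing surjection of $\R$, and
$d(c(t),\phi_{g(t)}(z))\le\eta/2$. Adding a small multiple of $\arctan t$
makes it a homeomorphism and increases the error by at most $\eta/2$.
Finally, move $z$ along its orbit to obtain $h(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
The field $Z$ agrees with $Z_0$ outside $U$, and
Proposition~\ref{prop:speed} gives (2) and (3).

To prove (1), fix $\eta>0$ and $k$ with $\eps_k<\eta/4$. Choose $N$ such that
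every orbit meets $D_{k+1}$ within time $N$. Take $0<\eta'<\eta$ with
$2\eta'<d(D_{k+1},K_k)$, and let $\delta$ be given by \eqref{eq:finite} for
$T=N+1$ and accuracy $\eta'$.

Let $\xi\colon\R\to M$ be a $\delta$-pseudo-orbit. Every time interval of
length $N$ contains a time at which $\xi$ is within $\eta'$ of $D_{k+1}$.
Choose such times $a_i$, $i\in\Z$, with $1\le a_{i+1}-a_i\le N+1$. On
$[a_i,a_{i+1}]$, the path $\xi$ is $\eta'$-close to the true orbit segment
$t\mapsto\phi_{t-a_i}(\xi(a_i))$, whose endpoints lie in $\Int D_k$. This
segment contains finitely many crossings of $K_k$ that leave
$B(\sigma,5\eta)$, and the rest of it lies in $B(\sigma,5\eta)$.

On the time interval of each such crossing, let $c_0$ parametrize a loop of
$\cH$ within $\eta$ of the crossing, as (H1) permits. Put $c_0=\sigma$
elsewhere. Then $d(\xi(t),c_0(t))\le6\eta$ for all $t$, and
Lemma~\ref{lem:infinite} applies to $c_0$. Hence $\xi$ is $8\eta$-traced.

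To prove (4), let $\psi$ be orbit equivalent to $\phi$. It has a singularity
$\sigma'$ that belongs to every limit set, so it is chain-transitive. Take
$p\ne\sigma'$ and repeat a closed $\delta$-chain at $p$ periodically. For
small $\eps$, an orbit that strongly $\eps$-traces this pseudo-orbit comes
$\eps$-close to $p$ with bounded gaps in time. But every orbit accumulates on
$\sigma'$, and so spends arbitrarily long time intervals near it. Thus $\psi$
does not have the standard shadowing property.
\end{proof}

\section{Recurrence at Zero Entropy}\label{sec:entropy}

Until the end of the proof of Theorem~\ref{thm:rigid}, the flow $\phi$ has
zero entropy and $\Lambda$ is a chain-transitive set with the standard
shadowing property. We first exclude singularities. The coding by blocks of
two lengths is that of the entropy lemma in \cite[Section~5]{JOR}, with the
singularity itself serving as one of the two returning orbits.

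\begin{lemma}\label{lem:singular}
If $\Lambda$ contains a singularity $\sigma$, then $\Lambda=\{\sigma\}$.
\end{lemma}

\begin{proof}
Suppose that $y\in\Lambda\setminus\{\sigma\}$. Let
$\eps=\min\{d(y,\sigma)/4,1/100\}$, and let $\delta$ be given by standard
shadowing. Take a closed $\delta$-chain $\gamma\colon[0,L]\to\Lambda$ at
$\sigma$ with $\gamma(a)=y$. For $w\in\{10,15\}^n$, put $R_0=0$ and
$R_{j+1}=R_j+w_jL$. Let $\xi_w$ run through $\gamma$ on each interval
$[R_j,R_j+L]$, $0\le j\le n$, and equal $\sigma$ elsewhere. We call these
intervals excursions. Let $z_w$ strongly $\eps$-trace $\xi_w$ by means of
$h_w$.

For large $n$ there are $w\ne w'$ such that the orbits of $z_w$ and $z_{w'}$
are $\eps$-close during $[0,17nL]$. The map $q=h_{w'}^{-1}\circ h_w$ has
difference quotients in $[0.98,1.03]$, and
\[
d\bigl(\xi_w(t),\xi_{w'}(q(t))\bigr)\le3\eps\qquad(0\le t\le16nL).
\]
Thus each $q(R_j+a)$ lies in an excursion of $\xi_{w'}$. For $j=0$ this must
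be $[0,L]$. Suppose that the words agree before position $j$ and that
$q(R_j+a)\in[R_j,R_j+L]$. Then $q(R_{j+1}+a)-R_j$ belongs to $[9.8L,11.3L]$
if $w_j=10$, and to $[14.7L,16.45L]$ if $w_j=15$. Measured from $R_j$, the
next excursion of $\xi_{w'}$ is $[w_j'L,(w_j'+1)L]$, and later ones start at
time $20L$ or after. Hence $w_j'=w_j$ and
$q(R_{j+1}+a)\in[R_{j+1},R_{j+1}+L]$. By induction $w=w'$, a contradiction.
\end{proof}

From now on $\Lambda$ has no singularity. By compactness it has no periodic
orbits of arbitrarily small period, so
\[
c(\tau):=\min_{x\in\Lambda}d(x,\phi_\tau(x))>0
\qquad\text{for all small }\tau>0 .
\]
The main step says that every pseudo-orbit is traced by its own initial
point.

\begin{lemma}\label{lem:nobranch}
For every $\eta>0$ there is $\delta>0$ with the following property. If
$\xi\colon[0,\infty)\to\Lambda$ is a $\delta$-pseudo-orbit and $p=\xi(0)$,
there is $g\colon[0,\infty)\to[0,\infty)$, with $g(0)=0$ and difference
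quotients in $[1/2,2]$, such that $d(\xi(t),\phi_{g(t)}(p))\le\eta$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
Choose $\tau\in(0,1)$ with $c(\tau)>0$ and $d(x,\phi_s(x))\le\eta/4$ for all
$x$ and $|s|\le\tau$. Let $\eps<\min\{\eta/6,c(\tau)/6,1/10\}$, and let
$\delta$ be given by standard shadowing. By \eqref{eq:finite}, we may
decrease $\delta$ so that every $\delta$-pseudo-orbit $\zeta$ in $\Lambda$
satisfies
\begin{equation}\label{eq:move}
d(\zeta(t),\zeta(t+\tau))>3\eps,\qquad
d(\zeta(t),\zeta(t+s))\le\eta/2\quad(|s|\le\tau).
\end{equation}
By the Arzel\`a--Ascoli theorem, it suffices to construct $g$ on $[0,T]$ for
each $T\ge1$.

Let $u$ be a closed $\delta$-chain at $p$ that begins with $\xi|_{[0,T]}$,
and let $v$ be one that begins with the true orbit of $p$ on $[0,2T]$. Let
$L$ bound their durations. For a word $w\in\{u,v\}^n$, let $\zeta_w$ be the
corresponding concatenation, preceded and followed by the true semi-orbits of
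$p$. Let $z_w$ strongly $\eps$-trace it by means of $h_w$.

For large $n$ there are words $w\ne w'$ such that the orbits of $z_w$ and
$z_{w'}$ are $\eps$-close during $[0,2nL]$. Then $q=h_{w'}^{-1}\circ h_w$ has
difference quotients in $[1/2,2]$, and
\begin{equation}\label{eq:match}
d\bigl(\zeta_w(t),\zeta_{w'}(q(t))\bigr)\le3\eps\qquad(0\le t\le nL).
\end{equation}
Let $R$ be the starting time of the first block in which the words differ. We
may assume that this block is $u$ in $w$ and $v$ in $w'$. The two
pseudo-orbits coincide on $(-\infty,R+1)$. So \eqref{eq:move} and
\eqref{eq:match} exclude $|q(t)-t|=\tau$ for $t\in[0,R]$. As $q(0)=0$, we
obtain $|q(R)-R|<\tau$.

Put $g(t)=q(R+t)-q(R)$. For $t\in[0,T]$ we have $\zeta_w(R+t)=\xi(t)$ and
$\zeta_{w'}(R+g(t))=\phi_{g(t)}(p)$, and the times $R+g(t)$ and $q(R+t)$
differ by less than $\tau$. Therefore
$d(\xi(t),\phi_{g(t)}(p))\le3\eps+\eta/2\le\eta$.
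\end{proof}

Applying the lemma to pseudo-orbits from one point through another, we see
that every positive semi-orbit is dense in $\Lambda$. We shall also apply it
to the periodic repetition of a closed $\delta$-chain
$\gamma\colon[0,L]\to\Lambda$ at $p$. Putting $s_k=g(kL)$,
$x_k=\phi_{s_k}(p)$ and $g_k(t)=g(kL+t)-s_k$, we get
\begin{equation}\label{eq:periodic}
d\bigl(\gamma(t),\phi_{g_k(t)}(x_k)\bigr)\le\eta
\qquad(0\le t\le L,\ k\ge0).
\end{equation}
In particular, $d(x_k,p)\le\eta$ for every $k$.

\begin{lemma}\label{lem:section}
The flow on $\Lambda$ is conjugate to the suspension of a minimal
homeomorphism under a continuous positive roof function.
\end{lemma}

\begin{proof}
Let $S\subset\Lambda$ be a local section through $p$ for the flow on
$\Lambda$, with time $\tau_0$. Choose $\tau<\min\{\tau_0/2,1/8\}$ with
$c(2\tau)>0$. Choose $\eta$ so that $4\eta<c(2\tau)$ and
$B(p,2\eta)\cap\Lambda\subset\phi_{(-\tau,\tau)}(S)$, and take $\gamma$ as in
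\eqref{eq:periodic}.

Let $W$ be the set of $x\in S$ for which there is a continuous function
$\kappa\colon[0,L]\to\R$ with
\[
|\kappa(0)|<\tau,\qquad
\sup_t d\bigl(\gamma(t),\phi_{\kappa(t)}(x)\bigr)<2\eta .
\]
It is open in $S$. Two such functions for the same $x$ never differ by
exactly $2\tau$, so they differ by less than $2\tau$ throughout. Since
$\gamma(L)=p$, there is a time $r(x)$ within $\tau$ of $\kappa(L)$ with
$\phi_{r(x)}(x)\in S$. Distinct visits to $S$ are at least $2\tau_0>4\tau$
apart, so $r(x)$ does not depend on $\kappa$. The function $r$ is continuous.
Hence $F(x)=\phi_{r(x)}(x)$ is a holonomy map between local sections, and so
is a continuous open map from $W$ to $S$.

Let $p_k\in S$ be the projection of $x_k$ along the flow box. By
\eqref{eq:periodic}, we have $p_k\in W$, $F(p_k)=p_{k+1}$ and
$r(p_k)\ge L/2-2\tau\ge1/4$. By the Arzel\`a--Ascoli theorem for the
functions $g_k$, the closure of $\{p_k\}$ is a compact subset of $W$. It
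contains a minimal set $E$ of $F$.

The set $\{\phi_t(x):x\in E,\ 0\le t\le r(x)\}$ is compact and positively
invariant, so it equals $\Lambda$. Thus finitely many time translates of
$\phi_{[0,\tau]}(E)$ cover $\Lambda$, and the interior $E^\circ$ of $E$ in
$S$ is non-empty. Since $F$ is open and $F(E)=E$, we have
$F(E^\circ)\subset E^\circ$. Each point of $E$ has a backward $F$-orbit in
$E$, and this orbit is dense by minimality. It meets $E^\circ$, so the point
itself lies in $E^\circ$.

Therefore $E$ is compact and open in $S$, and every orbit meets it with
bounded gaps. The first return time to $E$ is then continuous, and the first
return map is a homeomorphism. It is minimal because the flow on $\Lambda$
is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:singular}, we may assume that $\Lambda$ has no singularity.
Let $f\colon E\to E$ be the return map of Lemma~\ref{lem:section}, and let
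$\Theta\colon\Lambda\to\R/\Z$ be the height in the suspension, normalized by
the roof function. We show that every $p\in E$ is regularly recurrent.

Lift $\Theta(\phi_t(p))$ to an increasing function $\theta(t)$ with
$\theta(0)=0$. Then $\theta(t)=m$ exactly at the $m$-th return to $E$. Take
$\eta$ so small that $\Theta$ differs by at most $1/8$ at points at distance
at most $2\eta$, and apply \eqref{eq:periodic}. Each $\theta(s_k)$ is within
$1/8$ of an integer $n_k$. The continuous function
\[
t\longmapsto\theta(s_k+g_k(t))-\theta(g_0(t)),\qquad0\le t\le L,
\]
stays within $1/8$ of $\Z$, and hence within $1/8$ of $n_k$. At $t=L$ this
gives $|n_{k+1}-n_1-n_k|\le3/8$. So $n_k=kn_1$, and $n_1\ge1$ because
$s_k\to\infty$. The point $f^{kn_1}(p)$ is the projection of $x_k$ to $E$
along a short orbit arc. Its distance from $p$ tends to zero with $\eta$,
uniformly in $k$.

By \cite{BK}, the map $f$ is a cyclic permutation of a finite set or an
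odometer. This proves the first assertion and one direction of the second.
Conversely, every ergodic measure is carried by a chain-recurrent class, and
the three types of classes have zero entropy by Abramov's formula. The
variational principle completes the proof.
\end{proof}

In positive entropy there is no restriction on a single class. The proof
adapts to flows the approximation by shifts of finite type that is familiar
for maps (see \cite{GM}).

\begin{proposition}\label{prop:realize}
Every chain-transitive flow on a compact metric space $\Lambda$ is conjugate
to a chain-recurrent class of a flow with the standard shadowing property on
a compact metric space.
\end{proposition}

\begin{proof}
Embed $\Lambda$ isometrically in a Banach space. Let $F_n\subset\Lambda$ be
finite and $(1/n)$-dense. Choose $\omega_n\to0$ so that $d(x,y)\le1/n$
implies $d(\phi_s(x),\phi_s(y))\le\omega_n$ for $s\in[0,1]$. Let $X_n$ be the
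suspension, with roof $1$, of the shift of finite type
\[
\bigl\{w\in F_n^{\Z}:\ d(\phi_1(w_i),w_{i+1})\le\omega_n+2/n
\text{ for all }i\bigr\}.
\]
It has the standard shadowing property \cite{Th,Ko}. The formula
$\pi_n(w,s)=\phi_s(w_0)+s(w_1-\phi_1(w_0))$, $0\le s\le1$, defines a
continuous map on $X_n$. Choose embeddings
$j_n\colon X_n\to\ell^2\setminus\{0\}$ with disjoint images and norms at most
$1/n$. Identify $X_n$ with its image under $(\pi_n,j_n)$, and $\Lambda$ with
$\Lambda\times\{0\}$. Then $X=\Lambda\cup\bigcup_nX_n$ is compact, and the
flows on the pieces combine to a continuous flow. Each $X_n$ is open, closed
and invariant, so $\Lambda$ is a chain-recurrent class.

Fix $\eps>0$. Suppose that $\zeta\colon\R\to\Lambda$ satisfies
$d(\zeta(t+s),\phi_s(\zeta(t)))\le1/n$ for all $t$ and $s\in[0,1]$. Rounding
the points $\zeta(i)$ to $F_n$ gives an admissible sequence. Fix $n$ so large
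that the corresponding orbit of $X_n$ is $\eps/2$-close to $\zeta$ at all
times. For $N$ large and then $\delta$ small, a $\delta$-pseudo-orbit in $X$
either lies in a single $X_m$ with $m<N$, where it is strongly $\eps$-traced,
or lies in $\Lambda\cup\bigcup_{m\ge N}X_m$. In the second case it is
uniformly $\eps/2$-close to a map $\zeta$ as above, so it is $\eps$-traced
with $h(t)=t$.
\end{proof}

For Theorem~\ref{thm:graph} we use two known results. Call an open subset of
a closed $3$-manifold $M$ \emph{amenable} if the fundamental group of each of
its components has amenable image in $\pi_1(M)$. By Gromov's vanishing
theorem \cite{Gr}, the simplicial volume of $M$ is zero if $M$ has a cover by
amenable open sets in which each point belongs to at most three sets. By
geometrization and \cite{So}, a closed orientable irreducible $3$-manifold
with zero simplicial volume is a graph manifold; see \cite{BBBMP}.

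\begin{proof}[Proof of Theorem~\ref{thm:graph}]
An irreducible graph manifold carries a non-singular Morse--Smale flow
\cite{Mo}. This flow has zero entropy, and it has shadowing because it is
structurally stable \cite{Pi}.

Conversely, let $\phi$ be as in the statement. The two shadowing properties
agree for $\phi$, so each class $H$ is a circle or a solenoid by
Theorem~\ref{thm:rigid}. Since $H$ is an inverse limit of circles and $M$ is
an absolute neighborhood retract, the inclusion of $H$ factors up to homotopy
through a circle. The same holds for some open neighborhood $V_H$ of $H$,
which is therefore amenable.

Let $\mathcal L$ be a complete Lyapunov function. As $\eta\to0$, the maximal
invariant set in $\mathcal L^{-1}[c-\eta,c+\eta]$ decreases to a single class
or to the empty set. By compactness, there are values $c_0<\dots<c_m$ outside
$\mathcal L(CR(\phi))$, with $c_0<\mathcal L<c_m$, such that the maximal
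invariant set in each $\mathcal L^{-1}[c_{i-1},c_i]$ lies in an amenable open
set $V_i$.

The flow embeds $\Sigma_i\times\R$ in $M$ as an open set, where
$\Sigma_i=\mathcal L^{-1}(c_i)$. Hence $\Sigma_i$ is a closed bicollared
orientable surface, possibly empty. For small $t>0$, the map $\phi_t$ has no
fixed point and sends the compact manifold $N_i=\{\mathcal L\le c_i\}$ into
itself. The Lefschetz theorem gives $\chi(\Sigma_i)=2\chi(N_i)=0$. A
spherical component of $\Sigma_i$ would bound a positively or negatively
invariant ball, which Brouwer's theorem excludes. So every component of
$\Sigma_i$ is a torus.

Put $W_i=\mathcal L^{-1}(c_{i-1},c_i)$ and
$A_i=W_i\cap\phi_\R(\Sigma_{i-1})$. The open set $A_i$ is amenable. The
points whose positive semi-orbits stay in $\mathcal L^{-1}[c_{i-1},c_i]$ form
a compact positively invariant set containing $W_i\setminus A_i$. For large
$T$, its image under $\phi_T$ lies in $V_i$. Thus the open set
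$B_i=W_i\cap\phi_{-T}(V_i)$ is amenable, and $W_i=A_i\cup B_i$. The sets
$A_i$, $B_i$ and disjoint open collars of the surfaces $\Sigma_i$ form an
amenable cover of multiplicity at most three. Hence $M$ is a graph manifold.
\end{proof}

\section{Shadowing on Surfaces}\label{sec:surfaces}

In this section $\phi$ is a continuous flow on a closed surface $M$. Its
entropy is zero by a theorem of Young \cite{Yo}, so Theorem~\ref{thm:rigid}
has the following consequence, with no assumption on the singular set.

\begin{corollary}\label{cor:surface}
Every chain-transitive set of a surface flow that has the standard shadowing
property is a single critical orbit.
\end{corollary}

\begin{proof}
We only have to exclude a solenoid $\Lambda$. Let $G=\check H^1(\Lambda;\Z)$.
In the exact sequence $H^1(M)\to G\to H^2_c(M\setminus\Lambda)$, the first
group is finitely generated and the last is a direct sum of copies of $\Z$
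and $\Z/2$. The image of $2G$ is then free of rank at most one. So
$2G\cong G$ is finitely generated, which is impossible for a non-cyclic
subgroup of $\mathbb Q$.
\end{proof}

We use two facts from the Poincar\'e--Bendixson theory of continuous flows
\cite{Ha}. A disc bounded by a periodic orbit, or by an orbit arc and a
transversal arc, contains a singularity. If a semi-orbit lies in a closed
disc whose only singularity is $\sigma$, then its limit set is $\{\sigma\}$
or contains a periodic orbit or a homoclinic loop.

Given finitely many incoming and outgoing orbits of $\sigma$, take a closed
disc $D$ around $\sigma$ that contains none of them entirely. The \emph{tail}
of an incoming orbit is the union of $\sigma$ and the positive semi-orbit of
its last point on $\partial D$. Tails of outgoing orbits are defined
symmetrically. The tails are arcs from $\partial D$ to $\sigma$ that meet
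only at $\sigma$, and they cut $D$ into sectors.

The next lemma is a version of Murakami's local analysis \cite{Mu1}, and a
similar separation argument appears in \cite{JOR}. We include a proof that
allows periodic orbits to accumulate on the singularity.

\begin{lemma}\label{lem:types}
Suppose that $\phi$ has oriented shadowing and finitely many singularities.
Then every critical orbit is a quasi-attractor, a quasi-repeller or a simple
saddle.
\end{lemma}

\begin{proof}
A Lyapunov stable critical orbit is a quasi-attractor, because a pseudo-orbit
starting near it is traced by an orbit starting near it. It therefore
suffices to show that a critical orbit which is not Lyapunov stable in either
direction of time is a simple saddle.

Each side of a periodic orbit is attracting, repelling, or accumulated by
periodic orbits. So the orbit is Lyapunov stable in one direction, unless it
is two-sided with an attracting and a repelling side. In that case there are
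arbitrarily fine pseudo-orbits that spiral in on one side and out on the
other. A tracing orbit would have to cross the periodic orbit, which is
impossible.

Let $\sigma$ be a singularity. We claim that if $\sigma$ has an outgoing
orbit, then it has at most two incoming orbits. Otherwise take an outgoing
tail $e$ and three incoming tails $a,b,c$ in a disc $D$, in this cyclic
order. The arc $a\cup c$ is positively invariant and separates $b$ from $e$
in $D$. Fix regular points $u\in b$ and $v\in e$ in $\Int D$. There are
arbitrarily fine pseudo-orbits that follow $b$ from $u$ towards $\sigma$ and
then follow $e$ to $v$. A sufficiently accurate tracing orbit goes from near
$u$ to near $v$ within $\Int D$. It meets $a\cup c$ and then remains there, a
contradiction. The claim also holds with time reversed.

If every neighborhood of $\sigma$ contains a periodic orbit, these orbits
bound arbitrarily small invariant discs around $\sigma$, and $\sigma$ is
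Lyapunov stable. Otherwise take a closed disc $D$ around $\sigma$ containing
no other critical orbit. Suppose that $D$ contains a homoclinic loop. The
open disc it bounds is invariant and has no singularity, so no orbit in it
meets a transversal arc in it twice. All these orbits therefore converge to
$\sigma$, contrary to the claim. Thus $D$ contains no loop, and every
semi-orbit in $D$ converges to $\sigma$.

If $\sigma$ is not Lyapunov stable, a limit of orbit arcs leaving a small
neighborhood of $\sigma$ gives a negative semi-orbit in $D$, and hence an
outgoing orbit. In the same way, if $\sigma$ is not backward Lyapunov stable,
it has an incoming orbit. When both hold, the claim shows that $\sigma$ is a
simple saddle.
\end{proof}

At a simple saddle, every sufficiently long passage time is realized exactly.
This is why the two shadowing properties cannot be separated there.

\begin{lemma}\label{lem:passage}
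Let $\sigma$ be a simple saddle, $x$ a point of an incoming orbit and $y$ a
point of an outgoing orbit. Let $O$ be an open set containing $\sigma$,
$\phi_{[0,\infty)}(x)$ and $\phi_{(-\infty,0]}(y)$. If $T_n\to\infty$, there
are points $z_n\to x$ such that $\phi_{T_n}(z_n)\to y$ and
$\phi_{[0,T_n]}(z_n)\subset O$ for large $n$.
\end{lemma}

\begin{proof}
Take a small closed disc $D\subset O$ around $\sigma$ and the tails of all
incoming and outgoing orbits. The points having a semi-orbit in $D$ form a
finite union $Q$ of compact arcs ending at $\sigma$. Moving $x$ forward and
$y$ backward changes $T_n$ by a constant, so we may assume that they lie on
tails and in $\Int D$.

Let $\Sigma$ be a sector adjacent to the tail of $x$. Let $J$ be a short
transversal arc going from $x$ into $\Sigma$ and meeting $Q$ only at $x$. For
$z\in J\setminus\{x\}$, let $\Gamma_z$ be the orbit arc from $z$ to its first
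point on $\partial D$. It cannot meet a tail, so it stays in $\Sigma$. As
$z\to x$, its duration tends to infinity, and all accumulation points of the
arcs $\Gamma_z$ lie in $Q$. An accumulation point of their final endpoints
has its negative semi-orbit in $\overline\Sigma$. Hence the other side of
$\Sigma$ is an outgoing tail.

This argument applies to every incoming tail and, with time reversed, to
every outgoing tail. So incoming and outgoing tails alternate. There are at
most two of each kind, so we can choose $\Sigma$ to lie between the tails of
$x$ and $y$.

Let $J'\subset\Int D$ be a short transversal arc through $y$ meeting $Q$ only
at $y$. For $z$ near $x$, the arc $\Gamma_z$ crosses $J'$, and all its
crossing points tend to $y$ as $z\to x$. The time $T(z)$ of the first
crossing is therefore continuous for $z\ne x$ near $x$, and it tends to
infinity as $z\to x$. The intermediate value theorem gives $z_n\to x$ with
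$T(z_n)=T_n$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\eps>0$, and let $\xi_n\colon\R\to M$ be $\delta_n$-pseudo-orbits with
$\delta_n\to0$.
\begin{enumerate}
\item If $\gamma$ is a critical orbit and $\sup_t d(\xi_n(t),\gamma)\to0$,
then $\xi_n$ is strongly $\eps$-traced for large $n$.
\item Suppose that $\omega(y)$ is a critical orbit and a quasi-attractor. If
$\xi_n(0)\to y$ and $z_n\to y$, then $z_n$ strongly $\eps$-traces $\xi_n$ on
$[0,\infty)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the orbit of a critical point $p$, and let $\xi$ be a fine
pseudo-orbit staying close to $\gamma$. At each integer $k$, choose
$\theta(k)$ with $\phi_{\theta(k)}(p)$ close to $\xi(k)$. By
\eqref{eq:finite}, we can do this with $\theta(k+1)-\theta(k)$ close to $1$.
Linear interpolation gives a function $\theta$ with slopes close to $1$ such
that $\phi_{\theta(t)}(p)$ is close to $\xi(t)$ for all $t$. The errors tend
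to zero with the jump size and the distance from $\gamma$. This proves (1).

For (2), put $\gamma=\omega(y)$ and fix $T$ with $\phi_T(y)$ very close to
$\gamma$. On $[0,T]$ use the identity reparametrization. For large $n$, both
$\xi_n$ and the orbit of $z_n$ stay close to $\gamma$ after time $T$, since
$\gamma$ is a quasi-attractor. The preceding construction gives functions
$\theta$ and $\theta'$ for them on $[T,\infty)$, and we may take
$\theta(T)=\theta'(T)$. Use $(\theta')^{-1}\circ\theta$ on $[T,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Clearly (2) implies (1).

\medskip
\noindent\emph{(1) implies (3).}
Suppose that a regular orbit $e$ goes from a simple saddle $\sigma$ to a
simple saddle $\sigma'$. Let $e'$ be an outgoing orbit of $\sigma'$, with
$e'=e$ if $\sigma'=\sigma$. Consider pseudo-orbits that follow $e$ from time
$-\infty$, make one small jump near $\sigma'$, and then follow $e'$. Fix a
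small disc $D$ around $\sigma$ and a point $y\in\Int D$ on the outgoing tail
of $e$. A sufficiently accurate tracing orbit has a point near $y$ whose
negative semi-orbit lies in $\Int D$. That point lies on an outgoing tail, so
the tracing orbit is $e$ itself.

If $\sigma'\ne\sigma$, this is impossible, because $e'$ is disjoint from the
closure of $e$. If $\sigma'=\sigma$, the orbit $e$ would have to pass near
$y$, then near $\sigma$, and then near $y$ again. This too is impossible,
because $e$ is properly embedded in $M\setminus\{\sigma\}$. So there are no
saddle connections.

Suppose that the class of a simple saddle $\sigma$ contains another point.
Take a closed chain at $\sigma$ through that point and extend it by the
constant $\sigma$ in both directions. An accurate tracing orbit is regular
and has both ends near $\sigma$. It is therefore homoclinic to $\sigma$,
which we have just excluded. By Lemma~\ref{lem:types}, every other
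singularity is a quasi-attractor or a quasi-repeller, and so also forms its
own class. A class without singularities is a periodic orbit by
Theorem~\ref{thm:local} and Corollary~\ref{cor:surface}. Together with
Lemma~\ref{lem:types}, this proves (3).

\medskip
\noindent\emph{(3) implies (2).}
If $x\notin CR(\phi)$, then $\omega(x)$ is a critical orbit. It cannot be a
quasi-repeller, since backward Lyapunov stability would force
$x\in\omega(x)$. So it is a quasi-attractor or a simple saddle. The symmetric
statement holds for $\alpha(x)$.

Suppose that there are $\eps>0$ and $\delta_n$-pseudo-orbits $\xi_n$, with
$\delta_n\to0$, none of which is strongly $\eps$-traced. Passing to a
subsequence, we may assume that the closures of their images converge in the
Hausdorff metric to a set $K$. This set is compact, connected and invariant.
If $K\subset CR(\phi)$, it is a single critical orbit, and
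Lemma~\ref{lem:stable}(1) gives a contradiction.

Assume next that $K$ contains a point $x\notin CR(\phi)$ and no simple
saddle. After translating time, $\xi_n(0)\to x$. The set $\omega(x)$ is a
quasi-attractor and $\alpha(x)$ is a quasi-repeller. By
Lemma~\ref{lem:stable}(2) in both directions of time, $x$ strongly
$\eps$-traces $\xi_n$ for large $n$. This is again a contradiction.

There remains the case in which $\xi_n(0)$ tends to a simple saddle $\sigma$.
Choose $r<\eps/3$ such that every semi-orbit in the closure of
$B=B(\sigma,r)$ converges to $\sigma$, and put
\[
a_n=\sup\{t<0:\xi_n(t)\notin B\},\qquad
b_n=\inf\{t>0:\xi_n(t)\notin B\}.
\]
By \eqref{eq:finite}, $a_n\to-\infty$ and $b_n\to\infty$. Passing to a
subsequence, we may assume that each of the two sequences is either always
finite or always infinite.

If $b_n$ is finite, we may assume that $\xi_n(b_n)\to y\ne\sigma$. The
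negative semi-orbit of $y$ lies in $\overline B$, so $y$ lies on an outgoing
orbit. As there are no saddle connections, $\omega(y)$ is a quasi-attractor.
Likewise, if $a_n$ is finite, we may assume that $\xi_n(a_n)$ tends to a
point $x$ of an incoming orbit, whose positive semi-orbit lies in
$\overline B$ and whose $\alpha$-limit set is a quasi-repeller.

If both sequences are infinite, $\sigma$ strongly $\eps$-traces $\xi_n$. If
only $b_n$ is finite, the orbit of $y$ does so, by a translation of time
before $b_n$ and by Lemma~\ref{lem:stable}(2) after it. The case in which
only $a_n$ is finite is symmetric. If both are finite, apply
Lemma~\ref{lem:passage} with $O=B(\sigma,2r)$ and $T_n=b_n-a_n$. On
$[a_n,b_n]$, the path $t\mapsto\phi_{t-a_n}(z_n)$ is $\eps$-close to $\xi_n$.
Since $z_n\to x$ and $\phi_{T_n}(z_n)\to y$, Lemma~\ref{lem:stable}(2)
extends this to a strong $\eps$-tracing on both remaining half-lines. In
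every case we have reached a contradiction.
\end{proof}

\section{Questions and further directions}

The vector field in Theorem~\ref{thm:flexible} is flat at its singularity,
and the proof relies on complete freedom to reconnect orbits there. Neither
feature is available at a hyperbolic singularity.

\begin{question}
Let a $C^1$ vector field have only hyperbolic singularities, the oriented
shadowing property and zero entropy. Must every chain-recurrent class be a
critical orbit or a solenoid?
\end{question}

By Corollary~\ref{cor:surface}, standard shadowing on a surface forces every
class to be a critical orbit, whatever the singular set. For oriented
shadowing we have proved this only when that set is finite.

\begin{question}
Which continua are chain-recurrent classes of surface flows with oriented
shadowing and infinitely many singularities?
\end{question}

Finally, the phase space in Proposition~\ref{prop:realize} is not a manifold.

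\begin{question}
Which chain-transitive flows occur as chain-recurrent classes of $C^\infty$
flows with standard shadowing on closed manifolds? Does the geometric Lorenz
attractor occur?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBBMP} L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot and
J.~Porti, \emph{Geometrisation of $3$-manifolds}, EMS Tracts in Mathematics
13, European Mathematical Society, 2010.

\bibitem{BK} L.~Block and J.~Keesling, \emph{A characterization of adding
machine maps}, Topology Appl. \textbf{140} (2004), 151--161.

\bibitem{Co} C.~Conley, \emph{Isolated invariant sets and the Morse index},
CBMS Regional Conference Series 38, American Mathematical Society, 1978.

\bibitem{GM} C.~Good and J.~Meddaugh, \emph{Shifts of finite type as
fundamental objects in the theory of shadowing}, Invent. Math. \textbf{220}
(2020), 715--736.

\bibitem{Gr} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math.
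Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem{Ha} O.~H\'ajek, \emph{Dynamical systems in the plane}, Academic
Press, 1968.

\bibitem{JOR} S.~Jain, P.~Oprocha and E.~Rego, \emph{Shadowing in the
presence of singularities: oriented versus standard shadowing, entropy and
the structure of recurrent sets}, arXiv:2608.12165 (2026).

\bibitem{Ko} M.~Komuro, \emph{One-parameter flows with the pseudo orbit
tracing property}, Monatsh. Math. \textbf{98} (1984), 219--253.

\bibitem{LO} J.~Li and P.~Oprocha, \emph{Shadowing property, weak mixing and
regular recurrence}, J. Dynam. Differential Equations \textbf{25} (2013),
1233--1249.

\bibitem{Moo} T.~K.~S. Moothathu, \emph{Implications of pseudo-orbit tracing
property for continuous maps on compacta}, Topology Appl. \textbf{158}
(2011), 2232--2239.

\bibitem{Mo} J.~W. Morgan, \emph{Non-singular Morse--Smale flows on
$3$-dimensional manifolds}, Topology \textbf{18} (1979), 41--53.

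\bibitem{Mu1} S.~Murakami, \emph{Oriented and standard shadowing properties
on closed surfaces}, arXiv:2302.02120 (2023).

\bibitem{Mu2} S.~Murakami, \emph{Oriented and standard shadowing properties
for topological flows}, arXiv:2205.09002 (2022).

\bibitem{Oh} T.~Ohno, \emph{A weak equivalence and topological entropy},
Publ. Res. Inst. Math. Sci. \textbf{16} (1980), 289--298.

\bibitem{Pi} S.~Yu. Pilyugin, \emph{Shadowing in structurally stable flows},
J. Differential Equations \textbf{140} (1997), 238--265.

\bibitem{So} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math.
\textbf{64} (1981), 445--454.

\bibitem{Su} D.~Sullivan, \emph{Cycles for the dynamical study of foliated
manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{SYZ} W.~Sun, T.~Young and Y.~Zhou, \emph{Topological entropies of
equivalent smooth flows}, Trans. Amer. Math. Soc. \textbf{361} (2009),
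3071--3082.

\bibitem{Th} R.~F. Thomas, \emph{Stability properties of one-parameter
flows}, Proc. London Math. Soc. (3) \textbf{45} (1982), 479--505.

\bibitem{Ti} S.~Tikhomirov, \emph{An example of a vector field with the
oriented shadowing property}, J. Dyn. Control Syst. \textbf{21} (2015),
643--654.

\bibitem{Wh33} H.~Whitney, \emph{Regular families of curves}, Ann. of Math.
(2) \textbf{34} (1933), 244--270.

\bibitem{Wh38} H.~Whitney, \emph{Cross-sections of curves in $3$-space}, Duke
Math. J. \textbf{4} (1938), 222--226.

\bibitem{Wi} F.~W. Wilson, \emph{On the minimal sets of non-singular vector
fields}, Ann. of Math. (2) \textbf{84} (1966), 529--536.

\bibitem{Yo} L.-S. Young, \emph{Entropy of continuous flows on compact
$2$-manifolds}, Topology \textbf{16} (1977), 469--471.

\end{thebibliography}

\end{document}
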